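# Liouville Quantum Duality and the Scaling Limit of Block-Weighted Planar Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the metric scaling limit of block-weighted planar maps at their dual critical point, for maps carrying a critical Fortuin–Kasteleyn model with any parameter $q\in(0,4)$. The limit changes at a value $q_*\in(2.61,2.81)$. For $q\le q_*$, which includes pure gravity and the Ising model, it is a stable tree. For $q>q_*$, which includes the three-state Potts model, it is a tree of infinitely many $\gamma$-Liouville quantum spheres, of Hausdorff dimension $(4/\gamma^2)\,d_\gamma$. This realizes the surface predicted for Liouville quantum gravity with dual parameter $\gamma'=4/\gamma>2$ as a limit of planar maps. For every $q$, a single large block also converges, jointly with the dual atomic Liouville measure. We start from the recent convergence theorems for ordinary FK maps. The main new steps are the regular variation of their distance normalization and a moment bound of the exact order for their diameter.

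## 1 Introduction

Fleurat and Salvy [FS] showed that a weight $u$ per block drives random planar maps through a phase transition. Below a value $u_{\rm cr}$, one block carries a positive fraction of the edges. Above it, the map converges to the Brownian tree. At $u_{\rm cr}$, it converges to the stable tree of index $3/2$. Further results on this model are in [St, BG], and tree-rooted maps are treated in [AFZ].

The critical point is a discrete form of *Liouville quantum duality*. Matrix models of touching surfaces [DDSW] led Klebanov [Kl] to propose a second branch of Liouville quantum gravity (LQG), in which $\gamma<2$ is replaced by $\gamma'=4/\gamma$. The corresponding surface is pictured as a tree of ordinary $\gamma$-LQG spheres joined at pinch points. Seen from one of these spheres, its area is the atomic measure constructed in [DS, BJRV].

Duplantier and Guitter [DG1, DG2] showed that the exponents and size distributions at $u_{\rm cr}$ agree with this picture, whenever the generating function of blocks has a singularity of exponent $\alpha=4/\gamma^2\in(1,2)$. They also argued that distances within a block are governed by the dimension $\tilde d=\alpha d$, where $d=d_\gamma$ is the dimension of $\gamma$-LQG.

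This leaves open whether the maps converge to the tree of spheres. For undecorated maps they do not: blocks have diameter $n^{1/6}$, the map has diameter $n^{1/3}$, and the spheres shrink to points. We answer the question for every $\alpha\in(1,2)$, using maps weighted by the Fortuin–Kasteleyn (FK) model. *The limit is the tree of spheres if $d(\alpha-1)<1$, and the $\alpha$-stable tree otherwise.* Both cases occur, and the limit has Hausdorff dimension
$$\min\Big(\alpha d,\ \frac{\alpha}{\alpha-1}\Big).$$

Two earlier works are essential here. Sénizergues, Stefánsson and Stufler [SSS] constructed stable trees decorated by metric spaces. They proved an invariance principle under convergence and moment hypotheses on the decorations, and pointed out the threshold above in their abstract setting (see also [Ar]). The preprints [OA1, OA2], on which our theorems rest, prove that ordinary FK maps converge to the LQG sphere. Their convergence theorems assert neither a power law for the normalization nor a tail bound. We need both, because the critical map contains blocks of all sizes, and one small but elongated block could dominate its diameter. Most of the paper is devoted to these two points.

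Section 2 defines the model and states the results. Section 3 describes FK disks and their peeling. Section 4 proves that the normalization is regularly varying and obtains the limit of one block. Section 5 bounds the moments of the diameter. Section 6 glues the blocks together. Appendix A contains the singularity analysis of the partition function.

## 2 Block-weighted FK maps at their dual critical point

### 2.1 Weights and substitution relation

Fix $q\in(0,4)$ and define $\gamma\in(\sqrt2,2)$, $\theta\in(\frac12,1)$ and $\alpha\in(1,2)$ by
$$\sqrt q=-2\cos\pi\theta,\qquad \theta=1/\alpha=\gamma^2/4 .$$
Maps are planar and rooted, and $|M|$ is the number of edges. An edge subset $\Omega$ with $k(\Omega)$ clusters has $\mathfrak l=2k(\Omega)+|\Omega|-|V(M)|$ *loops*, which separate primal from dual clusters. The critical FK weight is
$$w(M)=\sum_\Omega q^{(\mathfrak l-1)/2}.$$

The quantity $\mathfrak l-1$ is additive when two maps are joined at a vertex. Hence $w$ factorizes over the non-separable blocks of $M$, whose number we denote by $\mathfrak b(M)$. Let $M_u(g)=\sum_M w(M)u^{\mathfrak b(M)}g^{|M|}$, and let $B(t)=1+\sum_k b_kt^k$ count single blocks with weight $w$. Each corner of the root block carries an arbitrary outgrowth, so that, as in [DG2],
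$$M_u(g)=1+u\,[B(gM_u(g)^2)-1].\tag{2.1}$$
Set
$$g_1=\frac1{8(2+\sqrt q)},\qquad t_{\rm cr}=g_1M_1(g_1)^2,\qquad u_{\rm cr}=\frac1{1-B(t_{\rm cr})+2t_{\rm cr}B'(t_{\rm cr})}.$$
Section 4.2 shows that $B$ has a singularity of exponent $\alpha$ at $t_{\rm cr}$. We write $\mathcal M_n$ for a map with $n$ edges drawn with probability proportional to $w(M)u_{\rm cr}^{\mathfrak b(M)}$.

A map carries its graph distance and the probability measure proportional to degree. Multiplying a space by a number means multiplying its distances. Spaces converge in the Gromov–Hausdorff–Prokhorov (GHP) topology. We write $\mathcal S$ for the unit-area $\gamma$-LQG sphere [DMS] with its metric [GM], and $d$ for its dimension. The constants $c,C>0$ may change from line to line.

### 2.2 Trees of quantum spheres

Let $(X_t)_{t\in[0,1]}$ be the normalized excursion of the spectrally positive $\alpha$-stable process. It codes the stable tree $\mathcal T_\alpha$. After a jump of size $\Delta_t$, the process $X$ returns to the level $X_{t-}$. Its excursion intervals above the running infimum during this descent are the *outgrowths* of $t$.

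Give each jump an independent copy $\mathcal S_t$ of $\Delta_t^{1/d}\mathcal S$. From its area measure, sample independently a root $o_t$ and one point $z_I$ for each outgrowth $I$ of $t$.

Fix $\delta>0$ and keep only the jumps of size at least $\delta$. For $r\in[0,1]$, set $\pi_\delta(r)=z_I$, where $I$ is the shortest outgrowth of a kept jump that contains $r$. If there is none, $\pi_\delta(r)$ is an extra point $o$. Gluing each kept $o_t$ to $\pi_\delta(t)$ gives a finite tree of spheres $\mathcal F^\delta$. We equip it with the image of Lebesgue measure under $\pi_\delta$.

**Theorem 1.** *There is a unique $q_*$ at which $d(\alpha-1)=1$, and $2.61<q_*<2.81$. For each $q\in(0,4)$ there is a function $a$, regularly varying with index $1/d$, such that the following holds.*

*(i) If $q\le q_*$, there is a slowly varying sequence $\kappa_n$, constant when $q<q_*$, such that*
$$\frac{\mathcal M_n}{\kappa_n\,n^{1-1/\alpha}}\longrightarrow\mathcal T_\alpha\quad\text{in law.}$$

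*(ii) If $q>q_*$, then $\mathcal F^\delta$ converges almost surely, as $\delta\to0$, to a compact space $\mathcal F$ of Hausdorff dimension $\alpha d$. For a constant $\kappa>0$,*
$$\frac{\mathcal M_n}{\kappa\,a(n^{1/\alpha})}\longrightarrow\mathcal F\quad\text{in law.}$$

The space $\mathcal F$ is the decorated stable tree of [SSS] with decoration $\mathcal S$ and distance exponent $1/d$.

The dual measure appears on a single block, for all $q$. Take the critical Boltzmann map at $u_{\rm cr}$, conditioned on its root block $\mathcal B$ having at least $K$ edges. Let $\nu_K$ put at each corner of $\mathcal B$ a mass equal to $K^{-\alpha}$ times the size of its outgrowth.

**Theorem 2.** *For every $q\in(0,4)$, as $K\to\infty$,*
$$\big(|\mathcal B|/K,\ \mathcal B/a(K),\ \nu_K\big)\longrightarrow\big(y,\ y^{1/d}\mathcal S,\ \mu_{\gamma'}\big)\quad\text{in law.}$$
*Here $y\ge1$ is independent of $\mathcal S$, with $\Pr(y>r)=r^{-\alpha}$. Given the sphere and its area measure $\mu_\gamma$ of mass $y$, the measure $\mu_{\gamma'}$ is the dual Liouville measure:*
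$$\mathbb E\Big[e^{-\int f\,d\mu_{\gamma'}}\,\Big|\,\mu_\gamma\Big]=e^{-D\int f^{1/\alpha}d\mu_\gamma}\qquad(f\ge0),$$
*with the constant $D$ of [DG2].*

### 2.3 The examples of the Ising and three-state Potts models

By [DiG], $d_\gamma$ is continuous and strictly increasing, $\gamma/d_\gamma$ is increasing, and $d_{\sqrt{8/3}}=4$. Hence
$$d(\alpha-1)=\frac{d}{\gamma}\Big(\frac4\gamma-\gamma\Big)$$
is continuous and strictly decreasing in $q$. It equals $2$ at $q=1$ and tends to $0$ as $q\to4$, which defines $q_*$. For $q>1$ we have $4<d\le\sqrt6\,\gamma$. At $q_*$ this gives $(49+\sqrt{97})/48\le\alpha<5/4$, and so the stated bounds.

The Ising model ($q=2$) therefore gives the $4/3$-stable tree. The three-state Potts model ($q=3$, $\alpha=6/5$) gives a tree of spheres of dimension between $4.8$ and $5.37$, whereas the stable tree would have dimension $6$.

*Remark.* We do not show that $a(n)/n^{1/d}$ converges, and we do not treat $q=4$.

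### 2.4 Ordinary FK maps

We use the following results, which are the main theorems of [OA1] and [OA2]. Let $\mathcal M^1_n$ be the decorated map with $n$ edges at $u=1$.

**Theorem A.** *There are deterministic $\mathfrak a_n\to\infty$ such that $\mathcal M^1_n/\mathfrak a_n\to\mathcal S$ in law. Moreover, the maps have embeddings in the Riemann sphere, with mesh tending to zero, for which the following hold jointly in law.*

- *The normalized area measure converges weakly to that of $\mathcal S$.*
- *The set of triples $(v,v',\mathrm{dist}(v,v')/\mathfrak a_n)$ converges, in the Hausdorff sense, to the graph of the LQG metric.*
- *The loops converge to an independent nested whole-plane $\mathrm{CLE}_{16/\gamma^2}$. Loops of diameter bounded below are matched one-to-one and converge uniformly up to parametrization.*

## 3 Disks and their peeling

### 3.1 Partition functions

Colour the vertices of $M$ blue and those of its dual red. Draw the edges of $\Omega$, the duals of the other edges, and one blue–red edge per corner. This gives a triangulation with $2|M|$ triangles, each with one monochromatic edge. A loop crosses a *ring* of triangles, whose number is the *length* of the loop.

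A *disk* of perimeter $\ell$ is such a triangulation with a rooted monochromatic boundary of length $\ell$, not necessarily simple. For $\ell=0$ it is a single vertex. Its *area* $A$ is its number of vertices, so it has $2A-\ell-2$ triangles. Give it a weight $x=\sqrt{g_1}$ per triangle, $\sqrt q$ per loop and $s$ per vertex. Let $F_\ell(s)$ be the total weight, and let $\mathbb P_\ell$ be the resulting law at $s=1$, for either boundary colour.

With $c_*=1/(2x)$, Berestycki and Da Silva [BD, Corollary 1.2] proved
$$W_\ell:=c_*^{-\ell}F_\ell(1)\sim C\ell^{-1-\theta}.\tag{3.1}$$
The next statement is proved in Appendix A. The exponent in (3.2) agrees with that found by Gwynne and Sun [GS].

**Proposition 3.** *There are $\bar n,C_1\in(0,\infty)$ such that, as $\epsilon\downarrow0$,*
$$M_1(g_1(1-\epsilon))=M_1(g_1)\big(1-\bar n\epsilon+C_1\epsilon^\alpha+o(\epsilon^\alpha)\big).\tag{3.2}$$
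*Moreover, for $\ell,n\ge1$,*
$$\mathbb E_\ell[A]\le C\ell^{2\theta},\qquad\mathbb P_\ell(A\le n)\le C\exp(-c\,\ell/n^{\alpha/2}).\tag{3.3}$$

Let $\mathsf N$ be the probability law on decorated maps proportional to $q^{\mathfrak l/2}g_1^{|M|}$. By (3.2) and the Tauberian theorem [BGT, Theorem 8.1.6],
$$\mathsf N(|M|>n)\sim Cn^{-\alpha}.\tag{3.4}$$

### 3.2 One round of peeling

We use the standard peeling process [Cu], revealing a whole loop at a time. Peeling a boundary edge of a *hole* of perimeter $P$ has two kinds of outcome.

- A *cut*: the edge is glued to another boundary edge. This leaves holes of perimeters $j$ and $P-2-j$, with probability $c_*^{-2}W_jW_{P-2-j}/W_P$.
- A *loop* with $k\ge1$ outer and $j\ge0$ inner edges. This leaves an *inner disk* of perimeter $j$ and a hole of perimeter $P+k-2$, with probability
$$c_*^{-2}\sqrt q\,\binom{k+j-1}{j}2^{-k-j}\,W_j\,\frac{W_{P+k-2}}{W_P}.$$

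After a cut we continue in the larger hole and let $j$ be the smaller perimeter. Each step thus sets aside a disk of perimeter $j$. The *size* of the step is $\zeta=j+2$ for a cut and $\zeta=k+j$ for a loop. By (3.1), each of $\zeta$ and $j$ equals a given $z\ge1$ with probability at most
$$Cz^{-1-\theta}(1\wedge P/z)^{1+\theta}.\tag{3.5}$$

Letting $P\to\infty$ gives a probability law $\nu$ on steps. A left cut and a right cut of perimeter $j$ each have $\nu$-probability $c_*^{-2}W_j$. A loop with $k$ outer edges has $\nu$-probability asymptotic to $\sqrt q\,c_*^{-2}W_k$.

A *round* started from perimeter $\ell$ stops at the first step $\tau$ such that $\zeta_1+\dots+\zeta_\tau>\ell/4$. Its *pieces* are the disks set aside and the final hole. Given the steps, they are independent with laws $\mathbb P_{\ell_i}$, where the $\ell_i$ are their perimeters. Their areas add up to $A$. The following facts are direct consequences of (3.1) and (3.5).

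**(R1)** A possible sequence of steps leading to perimeter $P$ has $W_P/W_\ell$ times its probability under independent $\nu$-steps. This factor is bounded throughout the round. It is close to $1$ when $\ell$ is large and $\sum\zeta_i\ll\ell$. In particular, $\mathbb E_\ell[\tau]\asymp\ell^\theta$.

**(R2)** At most $\eta^{-1}+2$ pieces have perimeter at least $\eta\ell$ or are the final hole. If $\ell\ge16$, the final hole has perimeter at least $\ell/4$.

**(R3)** $\mathbb E_\ell[(\sum_{i\le\tau}\zeta_i)^r]\le C\ell^r$ for $0<r<1+2\theta$.

Performing a round in every piece, and repeating, defines successive *generations* of pieces. The two exponents in the next lemma are those of the perimeter cascade of [CCM].

**Lemma 4.** *Let $2\theta<\omega<2$. There is a function $V(\ell)\asymp\ell^\omega$ such that, for one round,*
$$\mathbb E_\ell\sum_iV(\ell_i)\le(1-c)V(\ell).\tag{3.6}$$
*Under $\mathbb P_\ell$, the expected number of loops of length $z$, and that of inner disks of perimeter $z$, are at most*
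$$Cz^{-1}(\ell/z)^\omega.\tag{3.7}$$
*Finally, $\mathbb E_\ell[A^{\omega/(2\theta)}]\le C\ell^\omega$.*

*Proof.* Consider the sum of the $\omega$-th powers of all perimeters. Its mean change in one step from perimeter $P$ is $CP^{\omega-\theta}(\psi+o(1))$, where
$$\psi=\int_0^1\frac{y^\omega+(1-y)^\omega-1}{(y(1-y))^{1+\theta}}\,dy+\sqrt q\int_0^\infty\frac{(1+y)^\omega+y^\omega-1}{(y(1+y))^{1+\theta}}\,dy .$$
Beta integrals and the reflection formula give
$$\psi=\frac{2\,\Gamma(\omega-\theta)\Gamma(1+2\theta-\omega)}{\Gamma(1+\theta)}\big(\cos\pi(\omega-\theta)-\cos\pi\theta\big)<0 .$$
The expected number of edges under $\mathbb P_\ell$ is $O(\ell^{2\theta})$, and each step removes at least one edge. Let $V(\ell)$ be $\ell^\omega$ plus a large multiple of this expectation. The drift of $\sum V$ is then at most $-cP^{\omega-\theta}$ for all $P\ge1$. Since $\mathbb E_\ell[\tau]\asymp\ell^\theta$, (3.6) follows.

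By (3.5), a round from perimeter $\ell'$ contributes at most $Cz^{-1}(\ell'/z)^\omega$ to the expectations in (3.7). Summing over generations with (3.6) proves (3.7).

Put $r=\omega/(2\theta)\in(1,2)$. The conditional expectation of $A$ given $g$ generations is a martingale in $g$. Each increment is a sum of conditionally independent centred terms, one per piece. By (3.3) and (R3), these terms have $r$-th moments at most $C\ell_i^\omega$. The von Bahr–Esseen inequality bounds the $r$-th moment of the increment by $C(1-c)^g\ell^\omega$, which proves the last claim. ∎

### 3.3 Cutting a sphere along a loop

We locate each triangle at one of its blue vertices. Call a loop of $\mathcal M_n^1$ *$\epsilon$-large* if it has at least $\epsilon n$ triangles on each side.

**Lemma 5.** *An $\epsilon$-large loop exists with probability tending to $1$ as $n\to\infty$ and then $\epsilon\to0$. Given $\epsilon,\delta>0$, there are $r,C$ such that, for large $n$, with probability at least $1-\delta$, every $\epsilon$-large loop $\Gamma$ has these two properties.*

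*(a) At most $\delta n$ triangles lie within distance $r\mathfrak a_n$ of $\Gamma$.*

*(b) Let $\Gamma'$ be another $\epsilon$-large loop, and consider its side not containing $\Gamma$. All but $\delta n$ of the triangles there are pairwise joined by paths of length at most $C\mathfrak a_n$ that stay at distance at least $r\mathfrak a_n$ from $\Gamma$.*

*Proof.* Couple the maps so that the convergence in Theorem A is almost sure. The limiting measure has no atoms, so $\epsilon$-large loops have diameters bounded below. They are therefore matched with finitely many CLE loops. These have zero Lebesgue measure and are independent of the field, so they have zero quantum area. This gives (a).

A loop separates two points when its winding numbers around them differ. This relation passes to the limit, uniformly on compact sets away from the limiting loop. The first assertion follows, since the area measure has full support.

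For (b), choose a point $z$ beyond $\Gamma'$ and a point $z'$ beyond $\Gamma$. We use the nesting property of CLE and its Möbius invariance [Sh1, GMQ]. The loops separating $z$ from $z'$ form a strictly nested sequence. The points that one of them separates from $z'$ all lie in a single complementary component of each earlier loop. Hence the far side of the limit of $\Gamma'$ lies in one component $O$ of the complement of the limit of $\Gamma$.

Take a connected compact subset of $O$ that carries nearly all its area. Cover it by finitely many LQG balls, small compared with its distance to $\partial O$. Convergence of distances turns chains of these balls into the required paths. ∎

Under $\mathsf N$, the loop through the root corner has sides of perimeters $k,k'$ with probability proportional to
$$\binom{k+k'}{k}2^{-k-k'}W_kW_{k'}.\tag{3.8}$$
Given the ring, the sides are independent with laws $\mathbb P_k$ and $\mathbb P_{k'}$. In particular, this loop $\Gamma_0$ has length $z$ with probability $\asymp z^{-2-2\theta}$. Invariance under re-rooting gives, for any nonnegative function $G$ of a loop and the unrooted map,
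$$\mathsf N\Big[\sum_\Gamma G(\Gamma)\Big]=\mathsf N\Big[\frac{2|M|}{|\Gamma_0|}\,G(\Gamma_0)\Big].\tag{3.9}$$

Put $\ell_n=n^{\alpha/2}$. Let $\mathsf N_{n,\epsilon}$ be $\mathsf N$ conditioned on $\epsilon\le|M|/n\le1/\epsilon$. Let $\mathsf Q_{n,\epsilon}$ be $\mathsf N$ conditioned on $\epsilon\le|\Gamma_0|/\ell_n\le1/\epsilon$.

**Lemma 6.** *Let $E_n$ be events that do not depend on the root. Along any sequence $n\to\infty$, we have $\mathsf N_{n,\epsilon}(E_n)\to0$ for all $\epsilon\in(0,1)$ if and only if $\mathsf Q_{n,\epsilon}(E_n)\to0$ for all $\epsilon\in(0,1)$.*

*Proof.* Let $J$ count the loops with length in $[\epsilon\ell_n,\ell_n/\epsilon]$. Restrict to maps with $\epsilon'\le|M|/n\le1/\epsilon'$ and forget the root. By (3.4) and (3.9), the density of $\mathsf Q_{n,\epsilon}$ with respect to $\mathsf N_{n,\epsilon'}$ is then comparable to $J$, with constants depending on $\epsilon,\epsilon'$.

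Under $\mathsf Q_{n,\epsilon}$, the ratio $|M|/n$ is tight in $(0,\infty)$ by (3.3), and $J$ is tight by (3.7). This proves the direct implication.

For the converse we need $J\ge1$ with high $\mathsf N_{n,\epsilon'}$-probability when $\epsilon$ is small. By Lemma 5 there is, with high probability, a loop with at least $\delta n$ triangles on each side. Apply (3.9) and the area moment of Lemma 4 with $\omega>1+\theta$. The expected number of such loops not counted by $J$ is at most
$$C\ell_n^{2+2\theta}\Big(\sum_{z<\epsilon\ell_n}z^{-3-2\theta}(z/\ell_n)^{2\omega}+\sum_{z>\ell_n/\epsilon}z^{-3-2\theta}\Big),$$
where $C$ depends on $\delta,\epsilon'$. This tends to $0$ with $\epsilon$. ∎

## 4 Scaling limit of a single block

### 4.1 Regular variation of the normalization

**Proposition 7.** *There is a function $a_0$, regularly varying with index $1/d$, such that $\mathfrak a_{|M|}/a_0(|M|)\to1$ in $\mathsf N_{n,\epsilon}$-probability, for every $\epsilon$.*

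*Proof.* Put $N=|M|$ and $\Lambda_N=\mathfrak a_N/N^{1/d}$. We show that $\Lambda_N$ can be read in any macroscopic disk of the map, and then read it in two independent disks.

Let $\varrho_z(v)$ be the least radius of a ball around $z$ with mass at least $v$. At the origin of the $\gamma$-quantum cone, the process
$$t\mapsto\log\big(e^{t/d}\varrho_0(e^{-t})\big)$$
is stationary, by scale invariance [DMS] and Weyl scaling [GM]. By Birkhoff's theorem, its empirical law on $[T,2T]$ converges almost surely as $T\to\infty$.

The limit $\Pi$ depends only on the germ of the field at $0$. The germ $\sigma$-field is trivial, so $\Pi$ is deterministic. Adding a continuous function to the field does not change $\Pi$, since adding a constant only shifts $t$. Near a point sampled from its area, the field of $\mathcal S$ is absolutely continuous with respect to such a field. So the same limit $\Pi$ holds at that point.

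Following [OA1], call *centre* of a law the number $y$ for which $\arctan(\cdot-y)$ has mean zero. The centre is weakly continuous and commutes with translations. Let $y_0$ be the centre of $\Pi$.

In a disk $\mathcal E$, give each triangle mass $1/2$ and pick a uniform triangle $z$. Define $\log\hat\Lambda(\mathcal E)+y_0$ as the centre of the law of
$$\log\big(\varrho_z(v)/v^{1/d}\big),\qquad v=ne^{-t},\quad t\text{ uniform in }[T,2T],$$
computed with the primal edges inside $\mathcal E$. (The mass of a triangle is shared equally among its blue corners.) Suppose $\mathcal E$ is a side of a large loop. For large $T$, Lemma 5(a) shows that these balls are, with high probability, balls of the whole map. Theorem A and Lemma 6 then give
$$\hat\Lambda(\mathcal E)/\Lambda_N\to1\quad\text{in }\mathsf Q_{n,\epsilon}\text{-probability},\tag{4.1}$$
as $n\to\infty$ and then $T\to\infty$.

Under $\mathsf Q_{n,\epsilon}$, peel the blue side of $\Gamma_0$ for two consecutive runs of $\lfloor\delta\ell_n^\theta\rfloor$ steps. Let $\mathcal E_1,\mathcal E_2$ be the inner disks of largest perimeter in the two runs. For fixed $\delta$ their perimeters have order $\ell_n$, so (4.1) applies to both.

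By (R1), the two runs and their disks are independent, up to a total variation error that vanishes with $\delta$. Two independent variables whose ratio is close to $1$ are both close, in ratio, to one constant. Letting $\delta\to0$, we find that $\Lambda_N$ is asymptotically equivalent to a deterministic number under $\mathsf Q_{n,\epsilon}$. These laws overlap for different $\epsilon$, so the number can be chosen independently of $\epsilon$. By Lemma 6, the same holds under every $\mathsf N_{n,\epsilon}$.

We may take this number to be the median $\lambda(n)$ of $\Lambda_N$ under $\mathsf N_{n,1/2}$. As $\epsilon$ is arbitrary, $\lambda(yn)/\lambda(n)\to1$ for all $y>0$. Set $a_0(n)=n^{1/d}\lambda(n)$. ∎

### 4.2 From maps to blocks

Put $\chi=1+2\bar n$ and $a=\chi^{1/d}a_0$. Inserting (3.2) into (2.1) at $u=1$ gives
$$B(t_{\rm cr}(1-\epsilon))=M_1(g_1)\big(1-\bar n\chi^{-1}\epsilon+C_1\chi^{-1-\alpha}\epsilon^\alpha+o(\epsilon^\alpha)\big).\tag{4.2}$$
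Under $\mathsf N$, the root block $\mathcal B$ has law proportional to $w(\mathcal B)t_{\rm cr}^{|\mathcal B|}$. Its $2|\mathcal B|$ outgrowths are independent with law $\mathsf N$. By (3.2) and (4.2),
$$\mathsf N(|\mathcal B|\ge K)\sim\chi^{-1}\,\mathsf N(|M|\ge\chi K).\tag{4.3}$$
The following transfer from a map to its core is in the spirit of [AW, St].

**Proposition 8.** *Conditionally on $|\mathcal B|\ge K$, the pair $(|\mathcal B|/K,\mathcal B/a(K))$ converges in law to $(y,y^{1/d}\mathcal S)$, with $y$ as in Theorem 2.*

*Proof.* Call a block *giant* if it has size $(1+o(1))|M|/\chi$ and each of its outgrowths has size $o(|M|)$, with error terms tending to zero slowly enough. A map has at most one giant block. Outgrowths have mean size $\bar n$, so a large root block is giant with high probability.

If a map has a giant block, a uniform root falls in it with probability $\chi^{-1}+o(1)$. By (4.3), a map conditioned on $|M|\ge\chi K$ therefore has a giant block with high probability. Moreover, once the root is forgotten, the two conditionings $|M|\ge\chi K$ and $|\mathcal B|\ge K$ agree asymptotically in total variation. By Theorem A and Proposition 7, the pair $(|\mathcal B|/K,M/a(K))$ has the claimed limit.

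The block is isometrically embedded in $M$. A vertex at distance $\epsilon a(K)$ from it would be the centre of a macroscopic ball of vanishing mass. This is excluded, since the limiting measure has full support.

Finally, partition $\mathcal B$ into a tight number of cells of diameter at most $\epsilon a(K)$, independently of the outgrowths. The law of large numbers in each cell shows that the measure of $M$, projected on $\mathcal B$, is close to that of $\mathcal B$. Thus $M$ and $\mathcal B$ have the same GHP limit. ∎

*Proof of Theorem 2.* The conditioned root block has the same law at $u_{\rm cr}$ as at $u=1$. Its outgrowths are again independent. Inverting (2.1) at $u_{\rm cr}$ with (4.2), as in [DG2, Section 2.2], shows that the size of one outgrowth has Laplace transform $1-\frac D2\lambda^{1/\alpha}(1+o(1))$.

Disjoint cells containing $2Kv_i$ corners therefore receive independent $\nu_K$-masses, whose Laplace transforms tend to $\exp(-Dv_i\lambda^{1/\alpha})$. Use Proposition 8 and refine the partition. ∎

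## 5 Moments of the diameter

### 5.1 The estimate for disks

Fix $L\ge1$. In a disk, give length $L$ to every edge of the triangulation. Also allow the edges of $M$ contained in the disk, with length $1$. These are the blue edges and the duals of red edges with two incident triangles. Let $Y$ be the resulting diameter.

Gluing a piece into a larger disk can only decrease its distances. Moreover, if all faces of $M$ have degree at most $L$, this distance between blue vertices dominates the distance in $M$. Indeed, a visit to a red vertex can be replaced by a walk around the corresponding face.

Fix exponents with
$$2\theta<\omega<2,\qquad1-\theta<\beta<\theta,\qquad p=\omega/\beta>2.\tag{5.1}$$
For $n,z\ge1$, let $T$ be the event that the disk has area at most $n$ and no loop longer than $z$.

**Proposition 9.** *With $z_*=\min(z,n^{\alpha/2})$, and uniformly in $\ell,n,z,L$,*
$$\mathbb E_\ell[Y^p;T]^{1/p}\le C\ell^\beta\Big(L+\sup_{1\le j\le z_*}j^{-\beta}a(j^{2\theta})\Big).\tag{5.2}$$

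Let $m$ be the smallest constant such that $\mathbb E_\ell[Y^p;T]\le m^pV(\ell)$ for all $\ell\ge1$ and both colours. It is finite because $Y\le Ln$ on $T$. We first bound $Y$ in terms of $m$, by a chain of independent pieces. We then show that the bound improves on itself if $m$ is too large.

For a piece $i$, let $Y_i$ be its own diameter multiplied by the indicator of its own event $T$. The event $T$ for a disk implies it for all its pieces.

### 5.2 Chains of pieces

We now choose the edges to peel. The *front* consists of the edges of the current hole that lie on rings revealed during the round. It is an arc, possibly empty, of length $R$.

Steps are grouped into *layers*. At the start of a layer, declare all front edges old, and peel the leftmost old edge until none remains. If the front is empty, the layer is a single step at an edge touching the previously peeled edge. The first step is at the root.

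The *cell* of a step is the union of the peeled edge, the ring if there is one, and the disk set aside. On $T$ its diameter is at most $Y_i+2L$. Each cell outside the first layer touches a cell of the preceding layer, and the final hole touches the last cell. The cells thus form a tree, in which a path meets each layer at most twice. A chain following this tree enters a hole only at its two ends: elsewhere it uses inner disks, rings and peeled edges.

For $0<t\le\ell$, define
$$\Sigma_t=\sum_{\text{layers}}\Big(2L+\max\{Y_i:\ i\text{ set aside in this layer},\ \ell_i<t\}\Big).$$
Fix $\sigma$ with $\max(1-\theta,2\theta/p)<\sigma<\beta$.

**Lemma 10.** $\ \mathbb E_\ell[\Sigma_t^p]^{1/p}\le C(m\,t^{\beta-\sigma}+L)\,\ell^\sigma$.

*Proof.* By (R1) we may use independent $\nu$-steps. A loop changes $R\geq1$ to $R+k-2$. A cut on a side with $r$ further front edges changes it to $R-1-\min(j+1,r)$.

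Suppose the peeled edge has relative position $v\in[0,1]$ on the front. After integration by parts, the mean increment of $R^\sigma$ is $CR^{\sigma-\theta}(I+o(1))$, uniformly in $v$, with
$$I=\sqrt q\int_0^\infty\frac{(1+y)^{\sigma-1}}{y^\theta}\,dy-\Big(\int_0^v+\int_0^{1-v}\Big)\frac{(1-y)^{\sigma-1}}{y^\theta}\,dy .$$
At $\sigma=1-\theta$ this equals $\sqrt q\,\mathrm B(1-\theta,2\theta-1)-\mathrm B(1-\theta,1-\theta)$, where $\mathrm B$ is the Beta function. It vanishes because $\sqrt q=-2\cos\pi\theta$. The first integral increases with $\sigma$ and the others decrease, so $I\ge c>0$ for our $\sigma$.

Thus, for a large constant $R_*$, the drift of $(R\vee R_*)^\sigma$ is everywhere at least $c(1+R)^{\sigma-\theta}$. Continue the steps until $\sum\zeta_i>\ell$. Since $\sigma<\theta$, the final value of $R$ has $\sigma$-th moment $O(\ell^\sigma)$. So, from any time on, the expected sum of $(1+R)^{\sigma-\theta}$ over the remaining steps is $O(\ell^\sigma)$.

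Let $R_k\le\ell/4$ be the front length at the start of the $k$-th layer of the round. With conditional probability bounded below, this layer lasts at least $c(1+R_k)^\theta$ steps, during which $R\le2R_k$. Hence the conditional expectation of $\sum_{k\ge k_0}(1+R_k)^\sigma$ is $O(\ell^\sigma)$ for every $k_0$. Khas'minskii's lemma gives
$$\Big\|\sum_k(1+R_k)^\sigma\Big\|_p\le C\ell^\sigma.\tag{5.3}$$

Each step of layer $k$ removes all the old edges with probability at least $c(1+R_k)^{-\theta}$. The expected duration of the layer is therefore $O((1+R_k)^\theta)$. Let $Z_k$ be its maximum in the definition of $\Sigma_t$. Given the steps, $Z_k$ has mean at most
$$Cm\,t^{\beta-\sigma}\Big(\sum_i\ell_i^{\sigma p}\Big)^{1/p}\le Cm\,t^{\beta-\sigma}\Big[\Big(\sum_{\ell_i\le R_k}\ell_i^{\sigma p}\Big)^{1/p}+\sum_{\ell_i>R_k}\ell_i^\sigma\Big],$$
with sums over that layer. Since $\sigma<\theta<\sigma p$, Jensen's inequality and Wald's identity give
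$$\mathbb E[Z_k\mid\text{earlier layers}]\le Cm\,t^{\beta-\sigma}(1+R_k)^\sigma .$$
Also, $\mathbb E[\max_kZ_k^p]\le Cm^p\ell^\theta t^{\omega-\theta}\le C(m\,t^{\beta-\sigma}\ell^\sigma)^p$. Now combine (5.3) with Burkholder's inequality [Bu]:
$$\Big\|\sum_k Z_k\Big\|_p\le C\Big\|\sum_k\mathbb E[Z_k\mid\text{earlier layers}]\Big\|_p+C\big\|\max_k Z_k\big\|_p .\qquad\text{∎}$$

### 5.3 Proof of Proposition 9

Suppose that, along a sequence of parameters, $m$ divided by the bracket in (5.2) tends to infinity. Choose $\ell$ and a colour such that
$$\mathbb E_\ell[Y^p;T]=(1-o(1))\,m^pV(\ell).\tag{5.4}$$
Put $U=m\ell^\beta$. Call a variable *negligible* if, on the event $T$, it is $o(U)$ in probability. Steps 1 to 3 show that $Y$ is negligible, and Step 4 derives a contradiction.

We may pass to subsequences. If $\ell$ is bounded, then $Y\le LA$ is negligible. If $\ell/z_*\to\infty$, then $\mathbb P_\ell(T)\to0$ by (3.3) or (R1). So assume $\ell\to\infty$ and $\ell=O(z_*)$. In that case $a(\ell^{2\theta})=o(U)$.

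**Step 1: reduction to inner disks.** Let $\mathcal D$ be a disk with perimeter of order $\ell$. Iterate the rounds for $G$ generations, continuing only in holes. A chain from the root to any vertex enters at most one hole of each generation. On $T$, its length is at most
$$\sum_{g<G}\max_{\mathcal H\in\text{gen. }g}\Sigma_{\eta\ell_{\mathcal H}}(\mathcal H)+\max_{\mathcal H\in\text{gen. }G}Y_{\mathcal H}+G(\eta^{-1}+2)\max_{\mathcal E}\mathrm{diam}_{\mathcal D}(\mathcal E).$$
Here $\mathcal H$ runs over holes, $\mathcal E$ runs over the inner disks revealed, and $\mathrm{diam}_{\mathcal D}$ uses all paths in $\mathcal D$.

By Lemmas 4 and 10, the first two terms have $L^p$ norm at most
$$CU\big(\eta^{\beta-\sigma}+L/m+(1-c)^{G/p}\big).$$
By (3.7), inner disks of perimeter above $\ell/\epsilon$ are unlikely when $\epsilon$ is small. By (3.7) with exponent $\sigma p$, the largest $Y_i$ among those of perimeter below $\epsilon\ell$ has $L^p$ norm at most $C\epsilon^{\beta-\sigma}U$.

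Consequently, *$Y(\mathcal D)$ is negligible if $\mathrm{diam}_{\mathcal D}(\mathcal E)$ is negligible for the inner disks with perimeter in $[\epsilon\ell,\ell/\epsilon]$, for every $\epsilon$.* The expected number of these disks is bounded.

**Step 2: every vertex is close to a macroscopic mass.** Let $\mathcal E$ be a disk with perimeter of order $\ell$, and let $\delta>0$. We claim that there is $\epsilon'>0$ for which the following holds on $T$, outside an event of probability $\delta$: *every ball of radius $\delta U$ in $\mathcal E$ contains at least $\epsilon'\ell^{2\theta}$ triangles.*

Iterate the rounds in all pieces. By (3.6), we can fix $G$ so that all pieces of generation $G$ have $Y_i\le\delta U/2$ with high probability. Call a piece of generation $g$ *big* if its perimeter is at least $4^{-g}\eta\ell$. By (R2), the final hole of a big piece is big.

From any vertex of a big piece of generation $g<G$, follow the tree of cells towards the final hole, and stop at the first big piece. This costs at most $2\Sigma_t$ with $t=4^{-g-1}\eta\ell$. Apply Lemma 10, and Lemma 4 with exponent $\sigma p$. The maximum of this cost over the big pieces of generation $g$ has $L^p$ norm at most $CU(\eta^{\beta-\sigma}+L/m)$.

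For small $\eta$, every vertex is therefore within $\delta U/2$ of a big piece of generation $G$, with high probability. The number of these pieces is tight, and (3.3) bounds their areas from below. This proves the claim.

**Step 3: use of the continuum limit.** Take $\mathcal D$ to be either side of the root loop under $\mathsf Q_{n',\epsilon}$, with $n'=\ell^{2\theta}$. Let $\mathcal E$ be one of the inner disks left over in Step 1.

By Lemmas 5(b) and 6 and Proposition 7, all but $\epsilon'\ell^{2\theta}/2$ triangles of $\mathcal E$ are, with high probability, pairwise joined by paths of length $O(a(\ell^{2\theta}))=o(U)$. These paths avoid the root loop, so they lie in $\mathcal D$. By Step 2, every vertex of $\mathcal E$ is within $\delta U$ of one of those triangles. Hence $\mathrm{diam}_{\mathcal D}(\mathcal E)$ is negligible, and so is $Y(\mathcal D)$.

By (3.8), this shows that $Y$ is negligible for a disk of either colour whose perimeter is uniform in $[\epsilon\ell,\ell/\epsilon]$, for any $\epsilon$. Now return to the disk of perimeter exactly $\ell$. By (3.7), its expected number of inner disks with any given perimeter in that interval is $O(1/\ell)$. Their diameters are therefore negligible. A second use of Step 1 shows that $Y$ is negligible under $\mathbb P_\ell$.

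**Step 4: contraction.** We isolate the largest term, as in Hoffmann-Jørgensen's inequality. Perform one round, and let $Y_{(1)}\ge Y_{(2)}$ be the two largest $Y_i$. A path in the tree of cells uses each piece at most once, so
$$Y\mathbf 1_T\le Y_{(1)}+(\eta^{-1}+2)\,Y_{(2)}+2\Sigma_{\eta\ell}.$$
By (3.6), $\|Y_{(1)}\|_p^p\le(1-c)m^pV(\ell)$. Conditional independence gives
$$\Pr(Y_{(2)}>r\mid\text{steps})\le\Big(m^pr^{-p}\sum_iV(\ell_i)\Big)^2 .$$
With (R3), this bounds $Y_{(2)}/U$ in $L^{p'}$ for some $p'>p$.

The event $E=\{Y\mathbf 1_T>\delta U\}$ has probability tending to zero. Hence $\|Y_{(2)}\mathbf 1_E\|_p=o(U)$. Splitting according to $E$ yields
$$\|Y\mathbf 1_T\|_p\le(1-c)^{1/p}\,mV(\ell)^{1/p}+CU\big(\delta+\eta^{\beta-\sigma}+o(1)\big).$$
For small $\delta$ and $\eta$, this contradicts (5.4). ∎

### 5.4 The estimate for blocks

**Proposition 11.** *There are $p>2$ and a regularly varying function $\tilde a$ such that, for $K\geq 2$,*
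$$\mathsf N\big[(\mathrm{diam}\,\mathcal B)^p;\ |\mathcal B|\le K\big]\le CK^{-\alpha}\tilde a(K)^p.\tag{5.5}$$
*If $q\ge q_*$, one can take $\tilde a=a$ and $p>\alpha d$. If $q<q_*$, one can take $\tilde a$ of positive index less than $\alpha-1$.*

*Proof.* Given a root block of size at most $K$, the map has size at most $2\chi K$ with probability at least $1/2$. It thus suffices to prove (5.5) for the whole map, whose size bound we call $n$.

Take $L=\log^2n$. In Sheffield's encoding [Sh2], the $\mathsf N$-weight of a map is proportional to the probability of its word under independent letters. At each corner of a face, the next letter has a fixed positive probability of ending the visits to that face. So maps of size at most $n$ with a face of degree above $L$ have mass at most $Cn^2e^{-cL}$. We may discard them.

*Case $q<q_*$.* Here $2\theta/d<2(1-\theta)$. We can satisfy (5.1) with $\beta>2\theta/d$ and $p>1/(1-\theta)$. The supremum in (5.2) is then bounded. Inserting a triangle at the root corner turns $\mathsf N$ into $\mathbb P_1$. Hence (5.2) gives the bound $CL^p$, and we take $\tilde a(n)=n^{\alpha/p}\log^2n$.

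*Case $q\ge q_*$.* Here $(1+\alpha)d<2\alpha/(\alpha-1)=2/(1-\theta)$. We can satisfy (5.1) with $p>(1+\alpha)d$. Then $\beta<2\theta/d$, so the supremum in (5.2) is $O(z_*^{-\beta}a(z_*^{2\theta}))$.

Cut the map along a longest loop, of length $z$. Both sides satisfy $T$, with $n+2$ in place of $n$. The diameter is at most the sum of theirs plus $L$. By (3.8), (3.9) and Proposition 9,
$$\mathsf N\big[(\mathrm{diam}\,M)^p;|M|\le n\big]\le Cn\sum_{z\ge1}z^{\omega-3-2\theta}\big(L+z_*^{-\beta}a(z_*^{2\theta})\big)^p .$$
Since $2\theta p/d>2+2\theta$, the sum is dominated by $z\asymp n^{\alpha/2}$. It is $O(n^{-1-\alpha}a(n)^p)$, as required. ∎

## 6 Gluing the blocks

### 6.1 Sums along ancestral lines

As in [FS], iterating (2.1) codes $\mathcal M_n$ by a Galton–Watson tree conditioned to have $2n$ edges. Its offspring law is given by
$$\mu(0)\propto1,\qquad\mu(2k)\propto u_{\rm cr}b_kt_{\rm cr}^k\quad(k\ge1).$$
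A vertex with $2k$ children carries an independent block of size $k$, and we may assign its children to the corners in uniformly random order. Each tree vertex is located at the corresponding corner of its parent's block. The uniform measure on non-root vertices then becomes the degree measure of the map.

The law $\mu$ has mean $1$ by the choice of $u_{\rm cr}$, and tail asymptotic to $Ck^{-\alpha}$ by (4.2). Put
$$K=n^{1/\alpha},\qquad H=n^{1-1/\alpha}.$$
By [Du], the Łukasiewicz path divided by $K$ converges to a multiple of $X$. The tree divided by $H$ converges to a multiple of $\mathcal T_\alpha$.

Write $\mathbb E$ for expectation over one block drawn according to $\mu$, with size $k$. Write $\hat{\mathbb E}[\,\cdot\,]=\mathbb E[2k\,\cdot\,]$ for the size-biased law, with a uniform corner marked. By (5.5) and Hölder's inequality, for $r=1,2$,
$$\hat{\mathbb E}[\mathrm{diam}^r;\ j/2<k\le j]\le Cj^{1-\alpha}\tilde a(j)^r.\tag{6.1}$$

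For a vertex $v$, let $\Xi(v)$ count the children of its ancestral line, $v$ included, that are not on that line. Let $\mathcal G_R$ be the event that the height is at most $RH$ and $\Xi(v)\le RK$ for all $v$. Its probability is close to $1$ for large $R$, uniformly in $n$. This follows from the convergences above, applied to the tree and its mirror image.

The local limit theorem and the cycle lemma give two estimates. The conditioning event has probability $\asymp n^{-1-1/\alpha}$. A forest of $\Xi$ trees has any prescribed size of order $n$ with probability at most $C\,\Xi\,n^{-1-1/\alpha}$. Decomposing along the ancestral line and using $KH=n$, we obtain
$$\mathbb E\big[\#\{v:\text{the line of }v\text{ has property }\mathcal A\};\mathcal G_R\big]\le CR^2n\max_{h\le RH}\hat{\mathbb P}_h(\mathcal A).\tag{6.2}$$
Under $\hat{\mathbb P}_h$, the line consists of $h$ independent size-biased blocks followed by one ordinary block.

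**Lemma 12.** *Fix $\delta>0$ and $h\le RH$, and put $\Theta^p=n\,\mathbb E[\mathrm{diam}^p;k\le\delta K]$. On $\mathcal G_R$, outside an event of probability $CR^{2-p}$, every ancestral segment with at most $h$ vertices satisfies*
$$\sum_{\text{blocks with }k\le\delta K}\mathrm{diam}\ \le\ 8h\,\hat{\mathbb E}[\mathrm{diam};k\le\delta K]+CR\,\Theta .$$

*Proof.* For $i\ge0$, call a block *$i$-marked* if $k\le\delta K$ and its diameter exceeds $y_i=2^{-i}R\Theta$. This has probability at most $2^{pi}R^{-p}/n$. Denote its size-biased probability by $\hat\pi_i$.

By Chernoff's bound, $h$ size-biased blocks include at least $2h\hat\pi_i+pi$ marked ones with probability at most $e^{-pi}$. Apply (6.2) and sum over $i$. Outside an event of probability $CR^{2-p}$, there is no $0$-marked block, and no $i$-marked block has that many marked blocks among its $h$ nearest ancestors. The sum is then at most $\sum_{i\ge1}2y_i(2h\hat\pi_i+pi+1)$, which gives the claim. ∎

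### 6.2 The tree of spheres: $q>q_*$

Here $1/d>\alpha-1$. By (6.1) and (5.5), for fixed $\delta\le1$ and large $n$,
$$H\,\hat{\mathbb E}[\mathrm{diam};k\le\delta K]\le C\delta^{1/d-(\alpha-1)}a(K),\qquad\Theta\le C\delta^{1/d-\alpha/p}a(K).$$
Both exponents are positive. By Lemma 12,
$$\frac1{a(K)}\max_{\text{ancestral lines}}\ \sum_{k\le\delta K}\mathrm{diam}\longrightarrow0\tag{6.3}$$
in probability, as $n\to\infty$ and then $\delta\to0$. Contracting all blocks of size at most $\delta K$ therefore changes $\mathcal M_n/a(K)$ by a vanishing GHP distance.

For fixed $\delta$, the remaining blocks correspond to the finitely many large jumps of the Łukasiewicz path. They converge jointly with the path to independent spheres, scaled by the jumps to the power $1/d$. For independent steps, this is the Poisson convergence implied by Proposition 8. It extends to the bridge by the local limit theorem, and to the excursion by the cyclic shift at the minimum.

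The sizes of the subtrees attached to such a block converge, after rescaling, to the lengths of the outgrowths of its jump. Finitely many of them carry nearly all the mass, because these intervals fill the descent time up to a null set. Their attachment corners and the root of the block become independent area samples.

After a deterministic change of units, the contracted map thus converges to $\mathcal F^\delta$. The same joint convergence transfers (6.3) to the sums of diameters of the spheres with $\Delta_t<\delta$. These sums decrease as $\delta\downarrow0$, so $\mathcal F^\delta$ is almost surely Cauchy in the GHP metric. Its limit $\mathcal F$ is the limit of the rescaled maps.

Proposition 8, (5.5) and Fatou's lemma give $\mathbb E[(\mathrm{diam}\,\mathcal S)^p]<\infty$ for some $p>\alpha d$. By [SSS], under this moment condition an $\alpha$-stable tree with a non-degenerate decoration of dimension $d$ and distance exponent $1/d>\alpha-1$ has Hausdorff dimension $\max(d,\alpha d)=\alpha d$. This proves Theorem 1(ii). ∎

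### 6.3 The stable tree: $q\le q_*$

Let $\xi$ be the distance from the root to the marked corner in a size-biased block, and put $\bar\xi_K=\hat{\mathbb E}[\xi;k\le K]$. For fixed $R$ we claim that
$$\bar\xi_{RK}\sim\bar\xi_K,\qquad\sum_{j=2^i\le RK}j^{1-\alpha}\tilde a(j)=O(\bar\xi_K),\qquad\tilde a(K)=o(H\bar\xi_K).\tag{6.4}$$

If $q<q_*$, the series converges and $\bar\xi_K$ tends to a positive constant, so (6.4) is immediate.

If $q=q_*$, the function $j^{1-\alpha}a(j)$ is slowly varying. By (6.1) and Proposition 8, it is comparable to $\hat{\mathbb E}[\xi;j/2<k\le j]$ for large $j$. A slowly varying function is negligible compared with its sum over the preceding dyadic scales. This gives (6.4).

Let $\mathrm{dist}(v)$ be the distance in the map from the root to $v$. It is the sum of $\xi$ over the $|v|$ ancestors of $v$. By (6.1) and (6.4),
$$H\,\hat{\mathbb E}[\xi^2;k\le RK]=O\big(H\bar\xi_K\,\tilde a(K)\big)=o\big((H\bar\xi_K)^2\big).$$
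Chebyshev's inequality and (6.2) show that all but $o(n)$ vertices satisfy
$$\mathrm{dist}(v)=\bar\xi_K|v|+o(H\bar\xi_K),\tag{6.5}$$
with high probability.

The mass measure of $\mathcal T_\alpha$ has full support. So, for any $\epsilon>0$, every vertex is within tree distance $\epsilon H$ of one of these. Lemma 12 with $\delta=R$ and $h=\epsilon H$ bounds their distance in the map by $C\epsilon H\bar\xi_K+o(H\bar\xi_K)$. Hence (6.5) holds uniformly in $v$. The same lemma shows that every block has diameter $o(H\bar\xi_K)$.

Finally, the map distance between $v$ and $v'$ differs from
$$\mathrm{dist}(v)+\mathrm{dist}(v')-2\,\mathrm{dist}(v\wedge v')$$
by at most twice the diameter of the block at their last common ancestor $v\wedge v'$. Thus $\mathcal M_n/(H\bar\xi_K)$ has the same GHP limit as the tree divided by $H$. This proves Theorem 1(i). ∎

## Appendix A. Singularity analysis of the disk partition function

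We prove Proposition 3. The functional equation and its quadratic invariant are classical for the $O(n)$ model [EK, BBG]. Put $\mathsf n=\sqrt q$ and $\vartheta=1-\theta$, so that $\mathsf n=2\cos\pi\vartheta$ and $c_*^2=2(2+\mathsf n)$.

**The functional equation.** For $0<s<1$, the one-cut lemma of [BBG] gives
$$\mathcal W(z):=\sum_{\ell\ge0}\frac{F_\ell(s)}{z^{\ell+1}}=\int_{y_-}^{y_+}\frac{\rho(y)\,dy}{z-y},\qquad\mathcal W(y+i0)+\mathcal W(y-i0)+\mathsf n\mathcal W(2c_*-y)=y$$
on the cut. Here $|y_-|\le y_+$, and $\rho\ge0$ vanishes at the endpoints. A disk has at least $\ell/2$ vertices, so $y_+\le c_*\sqrt s$.

The endpoints have the form $S\pm2\sqrt R$, where $R,S$ are convergent power series in $s$. They are thus differentiable in $s$, and $\partial_s\mathcal W$ has at most inverse square root singularities there. At $s=1$, [BD, Theorem 1.1] gives
$$\rho(c_*-\lambda)=C\lambda^\theta\Big[\big(\sqrt{\lambda_*+\lambda}+\sqrt{\lambda_*-\lambda}\big)^{2\vartheta}-\big(\sqrt{\lambda_*+\lambda}-\sqrt{\lambda_*-\lambda}\big)^{2\vartheta}\Big]\tag{A.1}$$
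on $[0,\lambda_*]$, where $\lambda_*=\sqrt{2(2-\mathsf n)}/\vartheta<2c_*$.

Set $\lambda_1=c_*-y_+$, $\lambda_2=c_*-y_-$ and $\varepsilon^2=2(2-\mathsf n)(1-s)$. Define
$$h(\lambda)=\mathcal W(c_*-\lambda)-\frac{c_*}{2+\mathsf n}+\frac\lambda{2-\mathsf n},\qquad\Phi(\lambda)=e^{i\pi\vartheta/2}h(\lambda)+e^{-i\pi\vartheta/2}h(-\lambda).$$
The functional equation becomes
$$\Phi(\lambda\pm i0)=-e^{i\pi\vartheta}\,\Phi(-\lambda\pm i0),\qquad\lambda\in(\lambda_1,\lambda_2).\tag{A.2}$$
Hence $\Phi(\lambda)\Phi(-\lambda)$ is entire. Its expansion at infinity gives
$$\Phi(\lambda)\Phi(-\lambda)=\frac{\lambda^2+\varepsilon^2}{2-\mathsf n}.\tag{A.3}$$
The value $h(0)$ increases with $s$ and tends to $0$ by (A.3), so $h(0)<0$. Also $\mathrm{Im}\,h>0$ in the upper half-plane. Thus $\Phi$ is real on the imaginary axis, and $\Phi(iy)<\Phi(-iy)$ for $y>0$. The only zero of $\Phi$ is therefore $-i\varepsilon$.

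**The endpoints.** In the upper half-plane, let
$$\Psi(\lambda)=\log\frac{\sqrt{2-\mathsf n}\;\Phi(\lambda)}{i\lambda-\varepsilon}=\frac{i\big(\sqrt{2(2-\mathsf n)}-\varepsilon\big)}\lambda+O(\lambda^{-2}).$$
By (A.3), $\mathrm{Re}\,\Psi=0$ on the real axis outside the cuts $\pm[\lambda_1,\lambda_2]$. On the cuts, (A.2) gives
$$\mathrm{Im}\,\Psi(\pm\lambda)=\pm\varphi(\lambda),\qquad\varphi(\lambda)=\frac{\pi\vartheta}2-\arctan\frac\varepsilon\lambda .$$
The branch is fixed by $\Phi(0)<0$ and $\mathrm{Im}\,\Phi>0$ on $(0,\lambda_1)$.

Let $\mathcal R(\lambda)=\sqrt{(\lambda^2-\lambda_1^2)(\lambda^2-\lambda_2^2)}$, with $\mathcal R\sim\lambda^2$ at infinity. Integrate $\Psi/\mathcal R$ and $\lambda^2\Psi/\mathcal R$ along the real axis and take real parts. This yields
$$\int_{\lambda_1}^{\lambda_2}\frac{\varphi}{|\mathcal R|}\,d\lambda=0,\qquad\int_{\lambda_1}^{\lambda_2}\frac{\lambda^2\varphi}{|\mathcal R|}\,d\lambda=\frac\pi2\big(\sqrt{2(2-\mathsf n)}-\varepsilon\big).\tag{A.4}$$
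Let $s\uparrow1$. The first condition forces $\lambda_1=O(\varepsilon)$, and the second keeps $\lambda_2$ away from $0$. The first then reads
$$\mathrm{arsinh}(\varepsilon/\lambda_1)=\vartheta\log(4\lambda_2/\lambda_1)+o(1),$$
so $\lambda_1^\theta\sim2(4\lambda_2)^{-\vartheta}\varepsilon$.

Subtract $\lambda_1^2$ times the first condition from the second. Up to $O(\lambda_1^2|\log\lambda_1|)=o(\varepsilon^2)$, the left side becomes
$$\int_0^{\lambda_2}\frac{\lambda\,\varphi(\lambda)\,d\lambda}{\sqrt{\lambda_2^2-\lambda^2}}=\frac\pi2\Big(\vartheta\lambda_2-\varepsilon+\sqrt{\lambda_2^2+\varepsilon^2}-\lambda_2\Big).$$
We conclude that
$$\lambda_2=\lambda_*+O(1-s),\qquad\lambda_1\sim C(1-s)^{\alpha/2}.\tag{A.5}$$

**The singularity.** Let $G=\partial_s\log\Phi$. Its even part is given by (A.3). By (A.2), its odd part multiplied by $\mathcal R$ is rational. Moreover, $G=O(\lambda^{-2})$ at infinity, and its only pole is a simple one at $-i\varepsilon$. These facts determine it:
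$$G(\lambda)=-\frac{2-\mathsf n}{\lambda^2+\varepsilon^2}\Big(1-\frac{iJ\lambda}{\mathcal R(\lambda)}\Big),\qquad J=\sqrt{(1+\lambda_1^2/\varepsilon^2)(\lambda_2^2+\varepsilon^2)}.\tag{A.6}$$
The coefficient of $\lambda^{-2}$ in $\partial_s\Phi=G\Phi$ gives
$$\partial_sF_1=c_*+\frac{\sqrt2\,(2-\mathsf n)-\sqrt{2-\mathsf n}\,J}{\sqrt{2+\mathsf n}} .$$
By (A.5), $J-\lambda_*\sim C(1-s)^{\alpha-1}$. Removing the boundary triangle from a disk of perimeter $1$ leaves a rooted map, so $F_1(s)=x\,\mathsf n\,s^2M_1(g_1s)$. Integrating in $s$ proves (3.2).

**The area.** Let $s\uparrow1$ in (A.6). By (A.1), $h(\lambda)\sim-C(-\lambda)^\theta$ near $0$. For small $\lambda$ in the upper half-plane, we therefore have
$$|\Phi(\lambda)|\asymp|\lambda|^\theta,\quad|\Phi(-\lambda)|\asymp|\lambda|^{2-\theta},\quad G(\lambda)=O(1),\quad G(-\lambda)=O(|\lambda|^{-2}).$$
Hence $\partial_sh=O(|\lambda|^{-\theta})$ at $s=1$. Singularity analysis gives $\partial_sF_\ell(1)=O(c_*^\ell\ell^{\theta-1})$. With (3.1), this is the first bound in (3.3).

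For even $j\le\ell$, positivity of $\rho$ gives $F_\ell(s)\le(c_*-\lambda_1)^{\ell-j}F_j(1)$. Taking $j$ close to $\ell/2$, we get $\mathbb E_\ell[s^A]\le Ce^{-c\ell\lambda_1}$. The choice $s=e^{-1/n}$, together with (A.5), proves the second bound. ∎
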